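\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vskip 1cm
\centerline{\bf SPINOR SUPERCHARGES AND SHARP BOUNDS FOR THE}
\centerline{\bf UNIVERSAL ISGUR-WISE FUNCTION OF}
\centerline{\bf HEAVY MESONS AND BARYONS}
\vskip 1cm

\begin{abstract}
We determine when the ground state mesons and baryons with one heavy quark can
share a single Isgur-Wise function. An unbroken Lorentz covariant supersymmetry
cannot relate their light clouds. A spinor supercharge broken by a mass shift
can, and it gives $\xi=\zeta=\xi_1=(w+1)\xi_2$ at every recoil, with no diquark
approximation and with heavy quark spin symmetry intact. We find the necessary
and sufficient condition for such a function to be compatible with unitarity.
Its slope is at least $1$, against Uraltsev's $3/4$ for mesons alone, and it is
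bounded by $(2/(w+1))^2$ in the whole semileptonic region. An explicit
supersymmetric model attains both bounds. Without assuming supersymmetry, we
also solve the unitarity constraints on the $\Omega_b\to\Omega_c^{(*)}$ form
factors and obtain a sharp bound at all recoils for a cloud of any spin.
\end{abstract}

\newpage

In the limit of infinite quark mass, a weak matrix element between hadrons with
one heavy quark is the product of a free quark current and the overlap of two
light clouds$^{1,2}$. The ground states require four functions of
$w=v\cdot v'$. The mesons, whose cloud has spin $j=\frac12$, have the
Isgur-Wise function $\xi$. The $\Lambda$-type baryons ($j=0$) have a function
$\zeta$. The $\Sigma$- and $\Omega$-type baryons ($j=1$) have the overlap
$\epsilon'^*_\mu\epsilon_\nu(-g^{\mu\nu}\xi_1+v^\mu v'^\nu\xi_2)$. Heavy quark
symmetry leaves these four functions unrelated.

Several authors have looked for a larger symmetry. Light diquark models relate
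baryons to mesons$^3$, and superconformal light-front models relate their
spectra$^4$. At large $N_c$, Chow$^5$ obtained $\zeta=\xi_1=(w+1)\xi_2$, which
involves baryons only. Nguyen Ai Viet$^6$ proposed that one function describes
mesons and baryons together. He treated the heavy quark and one light quark as a
pointlike diquark and applied the superflavor method of Georgi and Wise and of
Carone$^7$.

Much has since been learned about the constraints of unitarity. Uraltsev$^8$
proved $\rho^2\equiv-\xi'(1)\ge\frac34$. Le Yaouanc, Oliver and Raynal$^{9,10}$
showed that the sum rules of Bjorken-Uraltsev type express the unitarity of a
representation of the Lorentz group on the clouds, and they solved them for
$j=0$ and $j=\frac12$. From this point of view the proposal of a universal
function meets three difficulties:

i) The $\Lambda_b\to\Lambda_c$ matrix element of Ref.~6 is proportional to
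$(v+v')_\mu\bar u'u$, whereas heavy quark spin symmetry requires
$\bar u'\gamma_\mu(1-\gamma_5)u$.

ii) The light quark inside a pointlike diquark follows a change of velocity with
unit overlap. For a cloud of spin $\frac12$ this contradicts Uraltsev's bound.

iii) A universal function must obey the sum rules for $j=0$, $\frac12$ and $1$
at once. For $j=1$, Xu$^{11}$ derived the Bjorken sum rule, and Uraltsev$^8$
pointed out that there are three sum rules at zero recoil. We know of no full
solution for this spin.

We shall remove all three. The results are the following.

a) No unbroken supercharge connects the ground state meson and baryon clouds.

b) A spinor supercharge which connects them and shifts the energy by a constant
gives
$$ \xi(w)=\zeta(w)=\xi_1(w)=(w+1)\,\xi_2(w). \eqno(1)$$

c) The relation (1) is compatible with unitarity exactly when $\xi$ is allowed
for mesons and one further explicit transform of it is non-negative. In that case
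$$ \rho^2\ge1,\qquad (-1)^n\xi^{(n)}(1)\ge\frac{(n+1)!}{2^n}, \eqno(2)$$
$$ \xi(w)\le\Big(\frac{2}{w+1}\Big)^2\qquad\hbox{for }1\le w\le2.3 . \eqno(3)$$
One supersymmetric model saturates all these inequalities. The sharp bounds for
mesons alone$^{10}$ are $(2n+1)!!/4^n$ and $(2/(w+1))^{3/2}$. Semileptonic
$b\to c$ decays have $w<1.6$.

d) Independently of supersymmetry, the allowed pairs $(\xi_1,\xi_2)$ are those
given by (22) below, and every cloud with $j\ge\frac12$ obeys the sharp bound
(18).

Let us fix the framework, which is that of Refs.~2, 9 and 10. The quark mass is
infinite, hard gluon corrections are neglected, and the light flavors are
degenerate. The Hilbert space of clouds carries a unitary representation of
$SL(2,\mathbb C)$, together with parity and a Lorentz invariant baryon number.
The energy of the cloud around a quark of velocity $v$ is $v\cdot\pi$, where
$\pi_\mu$ is a four-vector operator, and we put $H=\pi_0$. Unbounded operators
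and their adjoints are taken to have a common invariant domain containing the
bound states. We write
$$ w=\cosh\tau,\qquad c=\cosh\frac\tau2=\sqrt{\frac{w+1}2},\qquad
   U=U(\tau)=e^{-i\tau K_3}. $$
A cloud multiplet of spin $j$ and definite parity has the helicity overlaps
$$ F_m(w)=\langle j,m|U(\tau)|j,m\rangle=F_{-m}(w), \eqno(4)$$
which are real and even in $\tau$. For $j=0$ the overlap is $\zeta$, and for
$j=\frac12$ it is $c\,\xi$. For $j=1$ the transverse and longitudinal overlaps
are
$$ F_T\equiv F_{\pm1}=\xi_1,\qquad F_L\equiv F_0=w\xi_1-(w^2-1)\xi_2 . \eqno(5)$$
Thus (1) says that $\zeta=F_T=F_L=\xi$. We denote by ${\cal M}$ and ${\cal B}$
the finite-dimensional spaces of ground state meson and baryon clouds at rest.
Parity is constant on each of them.

We first show that the supersymmetry has to be broken, in analogy with the
Coleman-Mandula theorem$^{12}$. Let $S=(S_A)$ be operators in a
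finite-dimensional Lorentz representation $R$ of half-integer spin, so that
$U^{-1}SU=R(\tau)S$. {\it If all $S_A$ and $S_A^\dagger$ map
${\cal M}\oplus{\cal B}$ into itself, then they vanish on it.} This covers
supercharges commuting with $H$ when ${\cal M}\oplus{\cal B}$ is a degenerate
level.

Indeed, the projector $P$ on ${\cal M}\oplus{\cal B}$ then commutes with $S$.
With $q=PSP$ and $O=PUP$, the identity $SU=UR(\tau)S$ gives, for small $\tau$,
$$ R(\tau)_{AB}\,q_B=O(\tau)^{-1}q_A\,O(\tau). \eqno(6)$$
The operator $O$ does not mix ${\cal M}$ with ${\cal B}$, so by parity it is even
in $\tau$. Hence $R'(0)q=0$. The eigenvalues of $R'(0)$ are odd multiples of
$\frac12$, and therefore $q=0$.

Let us now allow a mass shift. Take Dirac spinor operators $S$ carrying one unit
of baryon number and any light flavor indices. The only linear commutation rule
of $S$ with $\pi_\mu$ allowed by Lorentz covariance and parity is
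$$ [\pi_\mu,S]=\delta\,\gamma_\mu S . \eqno(7)$$
Our supersymmetry hypothesis is that (7) holds with $\delta>0$, that ${\cal M}$
is the lowest eigenspace of $H$, and that ${\cal B}$ lies in the span of
$S{\cal M}$. The sign of $\delta$ is a convention, since $S\to\gamma_5S$ reverses
it. No anticommutation rule is needed, so the result applies to every
superalgebra containing (7). As $S$ acts on the cloud alone, it commutes with
heavy quark spin and flavor.

Split $S$ into two-component spinors $S_\pm$ with $\gamma^0=\pm1$. The boost of a
Dirac spinor and the time component of (7) read
$$ S_+U=U\Big(c\,S_++\sinh\frac\tau2\;\sigma_3S_-\Big),\qquad
   [H,S_\pm]=\pm\delta S_\pm . \eqno(8)$$
Let $s,s'$ be any two components of $S_+$, of any flavors. The operators $S_-$
lower the energy and $s^\dagger s'$ conserves it. Hence
$$ S_-{\cal M}=0,\qquad s^\dagger s'{\cal M}\subset{\cal M}. \eqno(9)$$
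For $\mu\in{\cal M}$ the first relation gives $sU\mu=c\,Us\mu$. Between states of
${\cal M}$ the boost acts as the number $c\,\xi$. For $\mu,\mu'\in{\cal M}$ the
second relation then gives
$$ \langle s'\mu'|U|s\mu\rangle
   =\frac1c\,\langle s^\dagger s'\mu'|U|\mu\rangle
   =\xi(w)\,\langle s^\dagger s'\mu'|\mu\rangle
   =\xi(w)\,\langle s'\mu'|s\mu\rangle . \eqno(10)$$
{\it Every baryon cloud therefore has the overlap $\xi$, whatever its spin,
helicity and flavor. This proves (1).}

The shift $\delta$ has dropped out. The argument applies separately to several
supercharges with different shifts, so the $\Lambda$ and the $\Sigma$ need not be
degenerate. In terms of the usual meson matrices $M$, spinors $u$ and sextet
vector-spinors $B_\mu$ of Refs.~1 and 2, the matrix elements of a current
$\bar Q'\Gamma Q$ are
$$ -\xi\,{\rm Tr}(\bar M'\Gamma M),\qquad \xi\,\bar u'\Gamma u,\qquad
   \xi\Big(-g^{\mu\nu}+\frac{v^\mu v'^\nu}{w+1}\Big)\bar B'_\mu\Gamma B_\nu .
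   \eqno(11)$$

Let us show that the hypothesis can be realized with exactly the observed ground
state multiplets. We use the oscillator representation of Majorana and
Dirac$^{13}$. It has long served to generate form factors$^{14}$, and it and
related representations have been used for spectrum supersymmetry$^{15}$. Take
two oscillators $a_1,a_2$ with number operator $N$, and set
$$ {\bf J}=\tfrac12a^\dagger\boldsymbol\sigma a,\qquad
   U=e^{\frac\tau2(a_1^\dagger a_2^\dagger-a_1a_2)},\qquad
   \chi=(a_2^\dagger,-a_1^\dagger,a_1,a_2)^T . \eqno(12)$$
Here $N+1$ is the time component of a four-vector. One has
$U^{-1}a_{1,2}U=c\,a_{1,2}+\sinh\frac\tau2\,a_{2,1}^\dagger$, so $\chi$ is a
Dirac spinor, and $[N,\chi]=\gamma^0\chi$. With $T=\tanh\frac\tau2$ one has
$U=e^{Ta_1^\dagger a_2^\dagger}\,c^{-N-1}\,e^{-Ta_1a_2}$. The vacuum thus has the
overlap $c^{-1}$, and the one-quantum doublet has $c^{-2}$.

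Let ${\cal F}_e,{\cal F}_o$ be the even and odd parts of the Fock space. We take
as meson and baryon sectors
$$ {\cal F}_o\otimes{\cal F}_e\otimes\mathbb C^3,\qquad
   \Pi\,({\cal F}_o\otimes{\cal F}_o\otimes\mathbb C^3\otimes\mathbb C^3),
   \eqno(13)$$
where $\Pi$ symmetrizes under the simultaneous exchange of the Fock factors and
of the flavor factors. Put $H=\delta\,(N\otimes1+1\otimes N+2)$. Put
$S=\Pi\,(1\otimes\chi\otimes\lambda)$ on mesons and $S=0$ on baryons, with
$\lambda$ running over all $9\times3$ flavor matrices. Then
$[H,S]=\delta\gamma^0S$, and (7) follows by covariance.

The lowest level, at $3\delta$, consists of three meson clouds of spin $\frac12$.
The lowest baryons, at $4\delta$, are three flavor-antisymmetric clouds of spin
$0$ and six flavor-symmetric clouds of spin $1$. They span $S{\cal M}$. The meson
overlap is $c^{-3}$ and the baryon overlap is $c^{-4}$. So (1) holds with
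$\xi=(2/(w+1))^2$, which saturates (2) and (3).

We turn to the constraints of unitarity, for which supersymmetry is not assumed.
There are three steps:

i) to bound the overlap of a cloud of any spin;

ii) to solve the constraints for $j=1$;

iii) to impose (1) on the solutions.

We use the following known facts$^{9,10,16}$. The irreducible unitary
representations containing a spin $j\ge\frac12$ are the principal series $(k,p)$,
with $k=j,j-1,\dots\ge0$ and $p$ real, and for integer $j$ the supplementary
series, with $k=0$ and $p\in i(0,1)$. On the spin $j$ states
${\bf K}^2=j(j+1)+1+p^2-k^2$. Functions $F_m$ are the overlaps of a cloud if and
only if
$$ F_m(w)=\int{\rm Re}\,f^{k,p}_m(\tau)\,d\nu(k,p) \eqno(14)$$
with one probability measure $\nu$ for all $m$. We call such overlaps
{\it admissible}. The irreducible matrix elements are
$$ f_m^{k,p}(\tau)=\frac{2j+1}{2\sinh\tau}\int_{-\tau}^{\tau}e^{ipt}\,
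   d^j_{km}(\theta)\,d^j_{km}(\theta')\,dt, \eqno(15)$$
$$ \cos\theta=\frac{e^t-w}{\sinh\tau},\qquad
   \cos\theta'=\frac{w-e^{-t}}{\sinh\tau}. $$
This follows from the basis (29) of Ref.~10 on putting $|z|=\tan(\theta/2)$, and
it extends to the supplementary series by continuation in $p$. For $j=0$ the same
statements hold with the trivial representation added.

For the first step take $m=j$. We have
$$ \cos\frac\theta2\cos\frac{\theta'}2=\frac{\sinh\frac{\tau+t}2}{\sinh\tau},
   \qquad
   \sin\frac\theta2\sin\frac{\theta'}2=\frac{\sinh\frac{\tau-t}2}{\sinh\tau}, $$
so that
$$ f_j^{k,p}=\binom{2j}{j+k}\frac{2j+1}{2\sinh^{2j+1}\tau}
   \int_{-\tau}^\tau e^{ipt}\sinh^{j+k}\frac{\tau+t}2\,
   \sinh^{j-k}\frac{\tau-t}2\,dt . \eqno(16)$$
The weight is positive, so $|f_j^{k,p}|<f_j^{k,0}$ for real $p\ne0$ and $\tau>0$.
The substitution $e^t=(1-y)e^\tau+ye^{-\tau}$ turns $f_j^{k,0}$ into Euler's
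integral for
$$ e^{-(j+1-k)\tau}\,{}_2F_1(j+1,\,j+1-k;\,2j+2;\,1-e^{-2\tau}). $$
Exchange the first two parameters, write Euler's integral again, and undo the
substitution. The result is
$$ f_j^{k,0}=\frac{\Gamma(2j+2)}{2^{j+1}\Gamma(j+1)^2\sinh^{2j+1}\tau}
   \int_{-\tau}^\tau(w-\cosh t)^j\cosh kt\;dt , \eqno(17)$$
which increases strictly with $k$. By (16), the supplementary series gives the
same expression with $k$ replaced by $|p|<1\le j$. The unique maximum is
therefore at $(k,p)=(j,0)$. Evaluating (16) there, we find that {\it every cloud
of spin $j\ge\frac12$ satisfies, for all $w>1$,}
$$ |F_j(w)|\le E_j(w)\equiv\frac{2j+1}{(w^2-1)^{j+1/2}}
   \int_1^w(u^2-1)^{j-1/2}\,du . \eqno(18)$$
Equality at one point holds only for the representation $(j,0)$, which gives
equality everywhere. In particular $-F_j'(1)\ge(2j+1)/(2j+3)$. For $j=\frac12$ we
recover the meson bounds$^{8,10}$ $\rho^2\ge\frac34$ and $|\xi|\le c^{-3}$. For
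$j=1$ we obtain
$$ |\xi_1(w)|\le\frac32\,\frac{w\sqrt{w^2-1}-{\rm arccosh}\,w}{(w^2-1)^{3/2}},
   \qquad \rho_1^2\equiv-\xi_1'(1)\ge\frac35 . \eqno(19)$$

For the second step put $X=\sin\theta\sin\theta'=2(w-\cosh t)/(w^2-1)$. Then
$\cos\theta\cos\theta'=1-wX$. Only two integrals occur for $j=1$:
$$ \begin{aligned}
 \varphi_p&=\frac1{2\sinh\tau}\int_{-\tau}^\tau\cos pt\,dt
          =\frac{\sin p\tau}{p\sinh\tau},\\
 \psi_p&=\frac3{4\sinh\tau}\int_{-\tau}^\tau X\cos pt\,dt
          =\frac{3(w\varphi_p-\cos p\tau)}{(1+p^2)(w^2-1)} .
 \end{aligned}\eqno(20)$$
The first is the irreducible overlap for $j=0$. With primes denoting $d/dw$,
$$ \varphi_p'=-\tfrac13(1+p^2)\psi_p,\qquad
   (w^2-1)\psi_p'=3(\varphi_p-w\psi_p). \eqno(21)$$
The product of $d$-functions in (15) is $1-wX$ for $k=m=0$, and $X/2$ when
exactly one of $k,m$ vanishes. For $k=1$ its average over $m=\pm1$ is $(2-wX)/4$.
Let $\nu_0,\nu_1$ be the parts of $\nu$ with $k=0,1$. {\it The admissible spin one
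overlaps are exactly}
$$ \begin{aligned}
 F_T&=\int\psi_p\,d\nu_0+\tfrac12\int(3\varphi_p-w\psi_p)\,d\nu_1,\\
 F_L&=\int(3\varphi_p-2w\psi_p)\,d\nu_0+\int\psi_p\,d\nu_1 .
 \end{aligned}\eqno(22)$$
Both $\varphi_p$ and $\psi_p$ are matrix elements of unitary operators and so are
bounded by one. By (20) and (21) their derivatives are bounded uniformly in $p$ on
compact subsets of $w>1$. We may therefore differentiate under the integrals, and
(21) gives
$$ D\equiv F_L'+\frac{2(wF_L-F_T)}{w^2-1}=3\int\varphi_p'\,d\nu_0 , \eqno(23)$$
$$ C\equiv F_T'+\frac{wF_T-F_L}{w^2-1}
   =\frac32\int\frac{p^2}{1+p^2}\,\varphi_p'\,d\nu_1 . \eqno(24)$$
These combinations are a divergence and a curl on the velocity hyperboloid, as in
the theory of isotropic random vector fields in flat space$^{17}$. They separate
the two measures and reduce their determination to the $j=0$ inversion of Ref.~9.
An atom of $\nu_1$ at $p=0$ is fixed by the normalization.

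The slopes $-F_m'(1)$ equal $\|K_3|j,m\rangle\|^2$. If they are finite, so is
$\langle{\bf K}^2\rangle$, and $p^2$ is integrable. We can then let $w\to1$ in
(23) and (24). With (5) this gives
$$ \rho_1^2+4\xi_2(1)-3=\int(1+p^2)\,d\nu_0,\qquad
   \rho_1^2-\xi_2(1)=\frac12\int p^2\,d\nu_1 . \eqno(25)$$
The right-hand sides can take any pair of non-negative values. So the allowed
region is exactly $\rho_1^2\ge\max\{\xi_2(1),\,3-4\xi_2(1)\}$. It implies
$\rho_1^2\ge1-\frac23\xi_2(1)$, where the Bjorken sum rule$^{11}$ gives
$\rho_1^2\ge\frac13-\frac23\xi_2(1)$.

For the third step, call $\xi$ {\it universal} if the overlaps prescribed by (1)
are admissible for all three spins. With $F_T=F_L=\xi$, equation (23) becomes
$$ \xi'+\frac{2\xi}{w+1}=G',\qquad G=3\int\varphi_p\,d\nu_0 . \eqno(26)$$
The function $G$ is a non-negative multiple of an admissible $j=0$ overlap.
Hence$^9$ $(-1)^nG^{(n)}(1)\ge0$ whenever these derivatives exist. Put
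$x_n=(-2)^n\xi^{(n)}(1)/n!$. Differentiating (26) $n$ times gives
$(n+1)x_{n+1}\ge2(x_0+\dots+x_n)$. Since $x_0=1$, induction gives $x_n\ge n+1$,
which is (2).

To prove (3), put $W=(w+1)^2/4$. Equation (26) reads $(W\xi)'=WG'$, and an
integration by parts gives
$$ W\xi-1=3\int Y_p\,d\nu_0,\qquad
   Y_p=\int_1^wW\varphi_p'\,du=W\varphi_p-1-\int_1^wW'\varphi_p\,du . \eqno(27)$$
We claim that $Y_p(w)<0$ for all $p$ and $1<w\le2.3$. If $p$ is imaginary, then
$\psi_p>0$ by (20), and $\varphi_p$ decreases by (21). If $0\le p\tau\le\pi$, then
on $[1,w]$ the function $\varphi_p$ is the product of the non-negative decreasing
functions $\sin p\tau/(p\tau)$ and $\tau/\sinh\tau$. In both cases $Y_p<0$. If
$p\tau>\pi$, then $\varphi_p(w)\le1/(2\pi)$, while $\varphi_p\ge-1/\pi$
everywhere. Since $W\le2.7225$,
$$ Y_p\le\frac W{2\pi}-1+\frac{W-1}\pi=\frac{3W-2\pi-2}{2\pi}<0 . $$
This proves (3).

If $\rho^2=1$, or if equality holds in (3) at one point $w>1$, then $\nu_0=0$ by
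(25) or (27). In that case $\xi=(2/(w+1))^2$ identically. The proofs of (2) and
(3) used only $F_T=F_L$, so they also bound $\xi_1$ in every model with
$\xi_1=(w+1)\xi_2$.

It remains to find all universal functions. For a continuous function
$h=O(w^{-3/2})$ define the transform $\widehat h$, and associate a function $g$
with $\xi$, by
$$ \widehat h(p)=\frac{2p}\pi\int_0^\infty h\,\sinh\tau\,\sin p\tau\,d\tau,
   \qquad g(w)=\xi(w)-2\int_w^\infty\frac{\xi(u)}{u+1}\,du . \eqno(28)$$
{\it A function $\xi$ is universal if and only if it is admissible for mesons and
$\widehat g(p)\ge0$ for all $p>0$.} An explicit test for the first condition is
given in Ref.~10. That condition implies, by (18), that $\xi$ and $g$ are
$O(w^{-3/2})$.

We need one observation. The function $2\pi^2\widehat h(p)/p^2$ is the Fourier
transform of the continuous integrable radial function $h(\cosh r)\sinh r/r$ on
$\mathbb R^3$. Thus $\widehat h=O(p^2)$. By Bochner's theorem, $\widehat h\ge0$
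if and only if $h=\int\varphi_p\,d\sigma$ for a finite positive measure $\sigma$
on $p\ge0$, and in that case $d\sigma=\widehat h\,dp$.

Suppose that $\xi$ is universal. Then $g'=G'$ by (26). Both functions vanish at
infinity, so $g=G$. Real values of $p$ contribute at most $3\tau$ in modulus to
$G\sinh\tau$. Any weight on the supplementary series would add a positive,
exponentially growing term, which the decay of $g$ excludes. The observation now
gives $\widehat g\ge0$.

Conversely, suppose that the two conditions hold. Formula (14) for $j=\frac12$,
which is equation (56) of Ref.~10, can be written
$$ \xi\sinh\tau=-\int\frac{d}{d\tau}\Big(\frac{\cos p\tau}{c}\Big)
   \frac{d\nu(p)}{p^2+\frac14} . \eqno(29)$$
We insert this in (28). The integrals may be exchanged by (18). Integrating by
parts and using $\int_0^\infty c^{-1}\cos a\tau\,d\tau=\pi\,{\rm sech}\,\pi a$,
we find
$$ \widehat\xi(r)=r^2\int
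   \frac{{\rm sech}\,\pi(r+p)+{\rm sech}\,\pi(r-p)}{p^2+\frac14}\,d\nu(p)\ge0 .
   \eqno(30)$$
So $\xi$ is admissible for $j=0$. For $j=1$ define, on $p>0$,
$$ d\nu_0=\tfrac13\,\widehat g\,dp,\qquad
   d\nu_1=\frac{1+p^2}{3p^2}\,(\widehat\xi+\widehat g)\,dp . \eqno(31)$$
These measures are positive, and they are finite by the observation. Let
$F_T,F_L$ be the functions (22) built from them. Equations (23) and (24) give
$$ D=g'=\xi'+\frac{2\xi}{w+1},\qquad
   C=\frac{\xi'+g'}2=\xi'+\frac{\xi}{w+1}. $$
The pair $(\xi,\xi)$ has the same $D$ and $C$. Hence $(F_T-\xi,F_L-\xi)$ is a
bounded solution of the linear first order system $D=C=0$.

This system has two independent solutions. One is $(1,-2w)(w^2-1)^{-3/2}$, which
is unbounded at $w=1$. The other is the pair of overlaps of the representation
$(1,0)$. So $F_T-\xi=bE_1$ for some constant $b$. As $w\to\infty$ we have
$wE_1\to\frac32$ and $w\xi\to0$. Moreover, by (20), uniformly in real $p$,
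$$ w\psi_p=O(\tau e^{-\tau}),\qquad
   w(3\varphi_p-w\psi_p)=3\,\frac{p\sin p\tau+\cos p\tau}{1+p^2}
   +O(\tau e^{-2\tau}). $$
The Riemann-Lebesgue lemma gives $wF_T\to0$. Therefore $b=0$ and $F_T=F_L=\xi$.
Setting $w=1$ shows that the measures (31) have total mass one, and the proof is
complete.

As an example, $\xi=(2/(w+1))^n$ is admissible for mesons$^{10}$ when
$n\ge\frac32$. Here $g=(1-2/n)\,\xi$, so this function is universal exactly when
$n\ge2$. For $n=2$ one finds $\nu_0=0$ and
$d\nu_1=\frac83\,p(1+p^2)\,dp/\sinh\pi p$, whose mass is indeed one.

We can now see what becomes of the heavy diquark picture when the diquark is
given a structure. Suppose, in the manner of the spectator model$^{18}$, that the
baryon cloud is the tensor product of the meson cloud and a second cloud of spin
$\frac12$ bound inside the diquark. The overlaps multiply, and the second factor
is at most $c^{-2}$ in modulus. Hence $|\zeta|\le|\xi|/c$ and
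$-\zeta'(1)\ge\rho^2+\frac14$, however tightly the diquark is bound. Such a
picture cannot give (1). The model (13) escapes this conclusion because its
mesons also contain a second factor, with overlap $c^{-1}$.

Let us finally separate what is assumed from what is general. The rule (7) is a
dynamical hypothesis, and we have not derived it from QCD. Nor do we claim that
every universal function comes from a supercharge. The measured
$\Lambda_b\to\Lambda_c$ slope$^{19}$, about $1.6$, is larger than the meson
slope. It contains finite mass effects, but it suggests that (1) is at best
approximate in nature. The results (18), (19), (22) and (25) do not depend on
the hypothesis. They hold in the heavy quark limit on the same footing as the
bounds of Bjorken and Uraltsev, and like those they need radiative and $1/m_Q$
corrections before comparison with data. A lattice determination of the
$\Omega_b\to\Omega_c^{(*)}$ form factors would test both kinds of statement:
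unitarity confines $(\rho_1^2,\xi_2(1))$ to the region given by (25), and the
supersymmetry selects the point $(\rho^2,\frac12)$.

\vskip .5cm
\noindent{\bf References}

\begin{enumerate}
\item N. Isgur and M.B. Wise, Phys. Lett. B232 (1989) 113; B237 (1990) 527;
Nucl. Phys. B348 (1991) 276; H. Georgi, Nucl. Phys. B348 (1991) 293.
\item A.F. Falk, Nucl. Phys. B378 (1992) 79.
\item D.B. Lichtenberg, J. Phys. G16 (1990) 1599; F. Hussain, J.G. K\"orner and
R. Migneron, Phys. Lett. B248 (1990) 406.
\item H.G. Dosch, G.F. de T\'eramond and S.J. Brodsky, Phys. Rev. D92 (2015)
074010.
\item C.-K. Chow, Phys. Rev. D51 (1995) 1224; hep-ph/9601248.
\item Nguyen Ai Viet, hep-ph/9311276; Communications in Physics 24 (2014) 35.
\item H. Georgi and M.B. Wise, Phys. Lett. B243 (1990) 279; C.D. Carone, Phys.
Lett. B253 (1991) 408.
\item N. Uraltsev, hep-ph/0011124; hep-ph/0012336.
\item A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942.
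\item A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.
\item Q.P. Xu, hep-ph/9305349.
\item S. Coleman and J. Mandula, Phys. Rev. 159 (1967) 1251.
\item E. Majorana, Nuovo Cimento 9 (1932) 335; P.A.M. Dirac, J. Math. Phys. 4
(1963) 901.
\item A.O. Barut and H. Kleinert, Phys. Rev. 156 (1967) 1546.
\item A. Bohm, Phys. Rev. Lett. 57 (1986) 1203; P.A. Horv\'athy, M.S. Plyushchay
and M. Valenzuela, arXiv:0710.1394.
\item M.A. Naimark, {\it Linear Representations of the Lorentz Group} (Pergamon,
1964); W. R\"uhl, {\it The Lorentz Group and Harmonic Analysis} (Benjamin, 1970).
\item A.M. Yaglom, Theory Probab. Appl. 2 (1957) 273; A. Malyarenko and
M. Ostoja-Starzewski, arXiv:2112.04826.
\item M.-Q. Huang, H.-Y. Jin, J.G. K\"orner and C. Liu, hep-ph/0502004, and
references therein.
\item LHCb Collaboration, Phys. Rev. D96 (2017) 112005.
\end{enumerate}

\end{document}
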